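# The complexity of minimal causal models for Petri nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every bounded Petri net has a minimal model up to history-preserving bisimilarity. This model is a history-dependent (HD) automaton, whose states carry a poset of past events and a group of symmetries. The groups can be exponentially large, and we study what it costs to compute them. We prove that the minimal model of a safe net can be obtained from its causal case graph in polynomial time, and that the same holds for every fixed bound on the number of tokens per place. The causal case graph cannot be replaced by the ordinary state space: history-preserving bisimilarity remains EXPTIME-complete when safe nets are given together with their marking graphs. For arbitrary HD-automata, we show that minimization is polynomial-time equivalent to String Isomorphism. It can therefore be performed in quasipolynomial time. The method also gives a quasipolynomial algorithm for bisimilarity of nondeterministic register automata with distinct, always filled registers, a problem previously placed in NP.

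**Keywords:** Petri nets, history-preserving bisimilarity, HD-automata, minimization, permutation groups.

## 1. Introduction

A Petri net specifies which actions a system can perform and how their occurrences depend on one another. The standard branching-time equivalence that respects these dependencies is *history-preserving bisimilarity* [20]. Its definition refers to whole executions, so verification requires a more economical model.

Bruni, Montanari and Sammartino [4] provide one in two stages. They first build a *causal case graph*, whose states remember only the events that produced the current tokens. They then identify bisimilar states. As in the general theory of *history-dependent (HD) automata* [16], the quotient is canonical only if each state is equipped with a *symmetry*, namely the group of permutations of its events that leave its behavior unchanged.

The use of such a model depends on whether it can be computed efficiently. Ordinary transition systems are minimized in polynomial time by partition refinement [12]. In the causal setting, two states are compared under a correspondence between their events, and there may be exponentially many correspondences. Storing groups by generators keeps the output small, but one still has to find the generators. To our knowledge, no subexponential bound was known for this task, either for nets or for HD-automata. Table 1 summarizes the bounds proved in this paper.

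| Input of size $n$ | Problem | Complexity |
|---|---|---|
| Causal case graph of a safe net | minimization | polynomial |
| Causal case graph of a $b$-bounded net | minimization | $n^{O(b)}$ |
| Two safe nets with their marking graphs | history-preserving bisimilarity | EXPTIME-complete |
| HD-automaton | minimization | equivalent to String Isomorphism, hence quasipolynomial |
| Register automaton with distinct contents | bisimilarity | quasipolynomial |

*Table 1: Main results.*

### 1.1. Petri nets

Sections 2 and 3 introduce nets and their models, and Section 4 recalls some facts on permutation groups. In Section 5 we give a refinement algorithm that never enumerates correspondences. It runs in time $2^{O(w)}n^{O(1)}$, where $w$ is the largest number of pairwise concurrent events in a state. The total number of events in a state affects only the polynomial factor.

In Section 6 we show that concurrency in a net forces a large causal case graph. For a $b$-bounded net we get $w=O(b\log n)$, so the algorithm is polynomial for each $b$ (Theorem 6.2). We then prove that no algorithm can be polynomial in the marking graph (Theorem 6.3). For safe nets, the exponential cost of causality thus lies in passing from markings to causal states, and symmetries add only a polynomial overhead.

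### 1.2. HD-automata

Arbitrary HD-automata, such as those used for name-passing calculi, satisfy no such bound on $w$. In Section 7 we prove that their minimization is equivalent to String Isomorphism (Theorem 7.1). Babai's algorithm [2] then gives a quasipolynomial bound, while a polynomial bound would put Graph Isomorphism in P. We extend the upper bound to register automata, where it is no longer evident which stored names are relevant (Theorem 7.3).

All proofs are in Appendix A.

## 2. Basic definitions and running example

Posets are finite and labeled by actions. Isomorphisms and embeddings preserve labels, and they preserve and reflect order. The *width* of a poset is the largest size of an antichain. The *height* of an element is the length of a longest chain ending in it, and elements of equal height form a *level*. Levels are antichains and are preserved by isomorphisms.

**Definition 2.1 (Net).** A *net* has finite sets of places and transitions, and a set of initially marked places. Each transition $t$ has an action label $a$ and nonempty sets of places ${}^\bullet t$ and $t^\bullet$, its *pre-set* and *post-set*. We display it as ${}^\bullet t\xrightarrow{a}t^\bullet$. Firing $t$ removes a token from each place of ${}^\bullet t$ and puts a new one on each place of $t^\bullet$.

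The *marking graph* is the labeled transition system of reachable markings. A net is *$b$-bounded* if no reachable marking has more than $b$ tokens on a place, and *safe* if it is $1$-bounded.

A *run* is a firing sequence together with a choice of the tokens consumed at each step. Its firings are called *events*. Its *history* is the poset of its events, ordered by the reflexive and transitive closure of the relation "$e$ produces a token that $f$ consumes".

**Definition 2.2 (History-preserving bisimilarity).** Two players build a run in each of two nets, starting from the empty runs. In each round Attacker extends either run by one event. Defender must extend the other run so that pairing the events in their firing order is an isomorphism of histories. The nets are *hp-bisimilar* if Defender has a strategy that always provides an answer.

**Running example.** The safe net $N_m$ has initial marking $\{c_1,c'_1,o\}$. For $1\le i\le m$ and $u\in\{x_i,y_i\}$, it has transitions
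$$
\{c_i\}\xrightarrow{a}\{x_i,d_i\},\qquad
\{c'_i\}\xrightarrow{a}\{y_i,d'_i\},
$$
$$
\{d_i,d'_i\}\xrightarrow{\mathit{sync}}\{c_{i+1},c'_{i+1}\},\qquad
\{o,u\}\xrightarrow{\mathit{obs}_i}\{r_u\}.
$$
It goes through $m$ stages, each with two concurrent $a$-events. At any time an observer may consume one of the tokens these events leave behind, but it may do so only once.

## 3. Causal case graphs and minimal models

For a set $V$ we write $V^+=V\sqcup\{*\}$, where $*$ stands for a fresh name. For a possibly partial map $\sigma$, we write $\sigma^+$ for its extension by $*\mapsto *$.

### 3.1. HD-automata

**Definition 3.1 (HD-automaton).** An *HD-automaton* has a finite set $Q$ of states, a poset $O_q$ of *names* for each $q\in Q$, and finitely many transitions
$$p\xrightarrow{K,\,a,\,h}p'.$$
Here $K$ is an antichain of $O_p$, $a$ is an action, and the *history map* $h\colon O_{p'}\to O_p^+$ is injective.

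The automaton is *causal* if each such $h$ is an embedding into $\delta(O_p,K,a)$. This is the poset obtained by adding to $O_p$ a maximal element $*$, labeled $a$, above exactly the downward closure of $K$.

A transition displays the names in $K$ and generates a new name. Its history map says where the names of the target come from. Automata over unordered names are obtained by taking discrete posets with a single label. The *size* of an automaton is the length of a description that lists all its posets and transitions. Its *width* is the largest width of its posets, or $1$ if they are all empty.

**Definition 3.2 (Bisimulation).** A *bisimulation* is a set $R$ of triples $(p,\sigma,q)$, where $\sigma$ is an isomorphism between subposets of $O_p$ and $O_q$, with the following property. If $(p,\sigma,q)\in R$ and $p\xrightarrow{K,a,h}p'$, then $\sigma$ is defined on $K$, and there are $q\xrightarrow{\sigma K,a,g}q'$ and $(p',\sigma',q')\in R$ such that
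$$g\sigma'\subseteq\sigma^+h .$$
The symmetric condition is required for the transitions of $q$. We write $\mathrm{Bis}(p,q)$ for the set of all $\sigma$ such that $(p,\sigma,q)$ belongs to a bisimulation. States $p,q$ are *bisimilar* if this set is nonempty.

### 3.2. The causal case graph

A *causal marking* consists of a poset $O$ and a finite set of tokens. Each token lies on a place and has at most one *producer* in $O$, and each element of $O$ is the producer of some token.

To fire an $a$-labeled transition $t$, choose a token on each place of ${}^\bullet t$, and let $K$ be the set of maximal elements among their producers. Replace $O$ by $\delta(O,K,a)$, and replace the chosen tokens by tokens on $t^\bullet$ with producer $*$. Finally, delete the events that have no token left.

**Definition 3.3 (Causal case graph).** The causal automaton $\mathrm{CG}(N)$ has as states one representative of each isomorphism class of reachable causal markings of $N$. The initial state has the empty poset and the initial tokens. Each firing gives a transition to the representative of its result. The history map is induced by a chosen isomorphism from that representative to the result.

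This is the reachable *immediate causes* graph of [4]. It is finite when $N$ is bounded. Two nets are hp-bisimilar exactly when the initial states of their causal case graphs are bisimilar [4, 15].

### 3.3. Minimal models

Following [15], we first discard names that can never be displayed. The sets $A_q\subseteq O_q$ of *active* names form the least family such that
$$K\subseteq A_p\quad\text{and}\quad h(A_{p'})\subseteq A_p^+\qquad\text{for every }p\xrightarrow{K,a,h}p' .$$
They can be computed in polynomial time by iteration. *Trimming* an automaton means restricting its posets and history maps to active names.

**Lemma 3.4.** *A partial isomorphism $\sigma$ belongs to $\mathrm{Bis}(p,q)$ if and only if it restricts to a bijection $A_p\to A_q$ that belongs to $\mathrm{Bis}(p,q)$ in the trimmed automaton.*

In a trimmed automaton all correspondences are therefore total, and the inclusion in Definition 3.2 is an equation. The sets $\mathrm{Bis}(p,q)$ are closed under composition and inverse, and each $\mathrm{Bis}(q,q)$ is a group.

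**Definition 3.5 (Minimal model).** Trim the automaton and choose a representative of each class of bisimilar states. Let $r(q)$ be the representative of $q$, and choose $\iota_q\in\mathrm{Bis}(r(q),q)$. The *minimal model* is given as follows:

- its states are the representatives $r$, each with its poset and its *symmetry* $\Phi_r=\mathrm{Bis}(r,r)$;
- each $r\xrightarrow{K,a,h}q$ gives a transition $(K,a,h\iota_q\Phi_{r(q)})$ from $r$ to $r(q)$. The group $\Phi_r$ permutes these transitions, and one is kept from each orbit.

*Minimization* is the problem of computing this model, with generators for each $\Phi_r$, together with all $r(q)$ and $\iota_q$.

This is the minimal realization with symmetries of [4, 16], on active names. It describes the whole of bisimilarity: $\mathrm{Bis}(p,q)$ is $\iota_q\Phi_r\iota_p^{-1}$ if $r(p)=r(q)=r$, and is empty otherwise.

**Example 3.6.** In $N_m$ a marking determines its history, so $\mathrm{CG}(N_m)$ has $O(m^2)$ states. Consider the state where all stages are complete and the observer has not moved. Its active names are the $2m$ events labeled $a$. The two events of each stage can be exchanged independently, so its symmetry has $2^m$ elements. An algorithm that lists correspondences is thus exponential already on safe nets.

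## 4. Background on permutation groups

A *coset* is a set of bijections $\Omega\to\Omega'$ that is either empty or of the form $\theta G$, with $G\le\mathrm{Sym}(\Omega)$. It is represented by $\theta$ and generators of $G$. The following tasks take polynomial time [22]:

- testing membership, and reducing a generating set to at most $|\Omega|^2$ elements;
- computing the subcoset that maps a given point to a given point;
- computing transversals along a chain of pointwise stabilizers.

We always keep generating sets reduced. We also use two elementary facts. First, the members of a coset that carry one given object to another form a coset. Second, if a union of nonempty cosets $\theta_iG_i$ is itself a coset, then it equals $\theta_1H$, where $H$ is generated by all $G_i$ and all $\theta_1^{-1}\theta_i$.

**Definition 4.1 (String Isomorphism).** The problem SI asks, given generators of $G\le\mathrm{Sym}(\Omega)$ and maps $f,f'\colon\Omega\to\Sigma$, whether $f=f'\gamma$ for some $\gamma\in G$.

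Graph Isomorphism reduces to SI. The coset of all solutions $\gamma$ can be computed with polynomially many calls to the decision problem, by fixing points one at a time (see [13]).

**Theorem 4.2 (Babai [2]).** *Instances of SI of size $n$ can be solved in quasipolynomial time, that is, in time $\exp((\log n)^{O(1)})$.*

This theorem is used only in Section 7.

## 5. Refinement with symmetries

Ordinary partition refinement compares two states through the sets of classes of their successors. With names, a successor is described by a class and a history map, and this map matters only up to the current symmetry of the class. We isolate the comparison problem that results.

**Definition 5.1 (Patterns and matching).** A *sort* $c$ specifies a finite set $U_c$ and a group $\Psi_c\le\mathrm{Sym}(U_c)$. A *pattern* of sort $c$ over a set $V$ is a pair $(c,f\Psi_c)$, where $f\colon U_c\to V$. It is represented by $c$, $f$ and generators of $\Psi_c$. A bijection $\sigma\colon V\to V'$ sends it to $(c,\sigma f\Psi_c)$.

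Given finite sets of patterns $P$ over $V$ and $P'$ over $V'$, the *matching problem* is to compute the coset of all bijections $\sigma$ with $\sigma P=P'$. An instance is *$w$-narrow* if:

- every orbit of every $\Psi_c$ has at most $w$ elements;
- $V$ and $V'$ come partitioned into *cells* $V_1,\dots,V_l$ and $V'_1,\dots,V'_l$ of size at most $w$, and every solution maps $V_i$ onto $V'_i$.

**Proposition 5.2.** *HD-automata can be minimized in polynomial time with an oracle for the matching problem. On an automaton of width $w$, all queries are $w$-narrow.*

Each round of refinement either splits a class of states or at least halves a group, so there are few rounds. The difficulty lies within a round, because we do not know which transition of one state answers a given transition of the other. We give two ways of handling all such assignments at once.

**Proposition 5.3.** *The matching problem can be solved in polynomial time with an oracle for SI.*

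**Proposition 5.4.** *A $w$-narrow instance of size $n$ can be solved in time $2^{O(w)}n^{O(1)}$.*

For Proposition 5.3 we make the unknown assignment part of a larger permutation group. For Proposition 5.4 we reveal each pattern one value at a time. Modulo $\Psi_c$, only few partial patterns arise. This replaces one choice among many transitions by a sequence of choices among at most $w$ alternatives.

**Corollary 5.5.** *An HD-automaton of size $n$ and width $w$ can be minimized in time $2^{O(w)}n^{O(1)}$.*

## 6. Minimal models of Petri nets

### 6.1. A polynomial bound

If a history contains $w$ concurrent events, then any subset of them can be fired first. This alone does not give many states. Different subsets may lead to the same marking, and even to isomorphic causal markings, because a new event can take the role of one that is forgotten. However, if the antichain is chosen as early as possible, a third of its events can be fired without hiding any maximal event.

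**Theorem 6.1.** *Let $N$ be a $b$-bounded net, and let $s$ be the number of states of $\mathrm{CG}(N)$. Every poset of $\mathrm{CG}(N)$ has width at most $3b\log_2 s$.*

Together with Corollary 5.5, this gives our main result on nets.

**Theorem 6.2.** *There is an algorithm that minimizes the causal case graph of any $b$-bounded net in time $n^{O(b)}$, where $n$ is the size of the graph. Given the causal case graphs of two such nets, hp-bisimilarity can be decided within the same bound. In particular, both problems take polynomial time for safe nets.*

In a safe net, an event of a causal marking is identified by the places of its tokens. States then have an evident normal form, and $\mathrm{CG}(N)$ can be generated from $N$ in polynomial time per state. The whole construction of the minimal model is therefore polynomial in the sizes of $N$ and $\mathrm{CG}(N)$.

### 6.2. Relationship with the marking graph

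When safe nets are the only input, interleaving bisimilarity and hp-bisimilarity are both EXPTIME-complete [11]. Interleaving bisimilarity becomes polynomial once the marking graphs are supplied. The next theorem shows that hp-bisimilarity does not.

**Theorem 6.3.** *Deciding hp-bisimilarity of two safe nets is EXPTIME-complete even if their marking graphs are part of the input and all their histories have width at most two.*

Since $\mathrm P\ne\mathrm{EXPTIME}$, Theorem 6.2 fails unconditionally if $n$ is taken to be the size of the nets and their marking graphs. The proof stores a bit in the fact that two tokens have the same producer. Such a bit is invisible in the marking, but an observer like that of the running example can test it.

## 7. From nets to arbitrary HD-automata

Without a bound on the width, every permutation group occurs as the symmetry of a state in a small automaton. This gives a converse to Propositions 5.2 and 5.3.

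**Theorem 7.1.** *Minimization of HD-automata and SI are equivalent under polynomial-time Turing reductions. More precisely:*

1. *minimization can be performed in polynomial time with an oracle for SI, and hence in quasipolynomial time;*
2. *SI reduces to computing the number of states of the minimal model, even for causal automata that are acyclic, reachable from a state without names, and deterministic.*

Here *deterministic* means that each state has at most one transition for each pair $(K,a)$. Statement 1 applies in particular to the causal case graphs of all bounded nets, with a time bound that does not depend on $b$.

So far a fresh name has been fresh for both states under comparison. Register automata instead read data from their environment, and a datum that is new for one configuration may be stored in the other.

**Definition 7.2 (Register automaton).** Fix an infinite set $\mathbb D$ of data. A *register automaton with distinct contents* has finitely many states $q$, each with a finite set $V_q$ of registers. It has finitely many transitions $q\xrightarrow{a,x,h}q'$, where $x\in V_q^+$ and $h\colon V_{q'}\to V_q\cup\{x\}$ is injective.

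A *configuration* is a pair $(q,\rho)$ with $\rho\colon V_q\to\mathbb D$ injective. For every injective extension $\rho'$ of $\rho$ to $V_q\cup\{x\}$, the transition above gives a step
$$(q,\rho)\xrightarrow{(a,\rho'(x))}(q',\rho'h).$$
*Bisimilarity* is ordinary bisimilarity in this infinite transition system.

This includes the register automata with distinct, always filled registers of [17], and it also allows transitions to permute registers. Trimming does not suffice here: a register may be read and still be irrelevant, because its content is treated exactly like a new datum. We find the relevant registers during refinement.

**Theorem 7.3.** *Bisimilarity of configurations of a register automaton with distinct contents can be decided in polynomial time with an oracle for SI, and hence in quasipolynomial time.*

In particular, neither this problem nor minimization is NP-hard, unless every problem in NP can be solved in quasipolynomial time.

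## 8. Conclusions

We have shown that the canonical causal model of a safe net can be computed in polynomial time from its causal case graph, although its symmetries may be exponentially large. This relies on a property of nets, namely that many concurrent events force many states. For causal automata in general, minimization has exactly the complexity of String Isomorphism.

### 8.1. Related work

Vogler [23] proved that hp-bisimilarity of safe nets is decidable, and Jategaonkar and Meyer [11] determined its complexity. Their lower bound already holds for interleaving bisimilarity, whereas Theorem 6.3 separates the two equivalences. Bounded nets are treated in [15] and [6]. Our models are those of [4, 15, 16]. Partition refinement for HD-automata and the role of symmetries are studied in [8, 9].

The closest complexity results concern register automata. Murawski, Ramsay and Tzevelekos [17] represent bisimulations by generators and bound their approximations through subgroup chains, and we use both ideas. They obtain an NP bound for distinct, always filled registers, and a polynomial bound for deterministic equivalence [18]. Balachander, Filiot, Gentilini and Tzevelekos [3] place minimization of deterministic register automata with permutations between Graph Isomorphism and NP.

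The halving argument of Lemma A.1 and the use of dynamic programming over subsets are due to Luks [14]. Arvind, Das, Köbler and Toda [1] extended them to small color classes. Schweitzer and Wiebking [21] canonize objects built from sets, tuples and cosets, with bounds of the kind stated in Proposition 5.4, and Wiebking [24] gives quasipolynomial bounds for such objects. Propositions 5.3 and 5.4 belong to this line of work. We give direct proofs of the versions we need.

The proof of Theorem 6.3 uses Defender's forcing [10], implemented by a parity gadget in the style of [5].

### 8.2. Future work

We do not know whether the exponent in Theorem 6.2 can be made independent of $b$. Theorem 7.1 also leaves open whether bisimilarity under a *given* correspondence can be decided in polynomial time, since its lower bound concerns the search for a correspondence. Finally, our inputs list all their transitions, as causal case graphs do. Inputs whose transitions are already compressed by symmetries need a separate analysis.

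## References

[1] V. Arvind, B. Das, J. Köbler, S. Toda. Colored hypergraph isomorphism is fixed parameter tractable. *Algorithmica* 71, 2015.

[2] L. Babai. Graph isomorphism in quasipolynomial time. *STOC*, 2016. For the corrected analysis see H. A. Helfgott, Isomorphismes de graphes en temps quasi-polynomial, *Astérisque* 407, 2019.

[3] M. Balachander, E. Filiot, R. Gentilini, N. Tzevelekos. Register automata with permutations. *MFCS*, 2025.

[4] R. Bruni, U. Montanari, M. Sammartino. A coalgebraic semantics for causality in Petri nets. *J. Log. Algebr. Methods Program.* 84, 2015. arXiv:1507.06462.

[5] J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.

[6] A. Cesco, R. Gorrieri. Decidability of two truly concurrent equivalences for finite bounded Petri nets. *Log. Methods Comput. Sci.* 19(4), 2023.

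[7] A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. *J. ACM* 28, 1981.

[8] V. Ciancia, U. Montanari. Symmetries, local names and dynamic (de)-allocation of names. *Inf. Comput.* 208, 2010.

[9] G. Ferrari, U. Montanari, E. Tuosto. Coalgebraic minimization of HD-automata for the π-calculus using polymorphic types. *Theor. Comput. Sci.* 331, 2005.

[10] P. Jančar, J. Srba. Undecidability of bisimilarity by defender's forcing. *J. ACM* 55, 2008.

[11] L. Jategaonkar, A. R. Meyer. Deciding true concurrency equivalences on safe, finite nets. *Theor. Comput. Sci.* 154, 1996.

[12] P. C. Kanellakis, S. A. Smolka. CCS expressions, finite state processes, and three problems of equivalence. *Inf. Comput.* 86, 1990.

[13] E. M. Luks. Permutation groups and polynomial-time computation. In *Groups and Computation*, DIMACS Series 11, 1993.

[14] E. M. Luks. Hypergraph isomorphism and structural equivalence of Boolean functions. *STOC*, 1999.

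[15] U. Montanari, M. Pistore. Minimal transition systems for history-preserving bisimulation. *STACS*, 1997.

[16] U. Montanari, M. Pistore. Structured coalgebras and minimal HD-automata for the π-calculus. *Theor. Comput. Sci.* 340, 2005.

[17] A. S. Murawski, S. J. Ramsay, N. Tzevelekos. Bisimilarity in fresh-register automata. *LICS*, 2015.

[18] A. S. Murawski, S. J. Ramsay, N. Tzevelekos. Polynomial-time equivalence testing for deterministic fresh-register automata. *MFCS*, 2018.

[19] A. M. Pitts. *Nominal Sets*. Cambridge University Press, 2013.

[20] A. Rabinovich, B. A. Trakhtenbrot. Behavior structures and nets. *Fundam. Inform.* 11, 1988.

[21] P. Schweitzer, D. Wiebking. A unifying method for the design of algorithms canonizing combinatorial objects. *STOC*, 2019.

[22] Á. Seress. *Permutation Group Algorithms*. Cambridge University Press, 2003.

[23] W. Vogler. Deciding history preserving bisimilarity. *ICALP*, 1991.

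[24] D. Wiebking. Graph isomorphism in quasipolynomial time parameterized by treewidth. *ICALP*, 2020.

## Appendix A. Proofs

We begin with three tools for narrow instances. A computation is called *fast* if it takes time $2^{O(w)}$ times a polynomial in the size of its input.

### A.1. Additional lemmata

**Lemma A.1.** *Let $C$ be a coset of bijections $\Omega\to\Omega'$, and let $S\subseteq\Omega$ and $S'\subseteq\Omega'$ with $|S|\le w$. The coset $C[S,S']=\{\theta\in C\mid\theta S=S'\}$ can be computed fast.*

*Proof.* The result is empty if $|S|\ne|S'|$, and the case $|S|\le1$ is covered by Section 4. Otherwise split $S$ into sets $S_1,S_2$ whose sizes differ by at most one. Then
$$C[S,S']=\bigcup_{T\subseteq S',\ |T|=|S_1|}\bigl(C[S_1,T]\bigr)[S_2,S'\setminus T].$$
The union is a coset, so it can be assembled from its parts. The number of recursive calls for sets of size at most $s$ satisfies $t(s)\le 1+2^{s+1}t(\lceil s/2\rceil)$. Hence $t(w)=2^{O(w)}$. ∎

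In the next two lemmata, $V$ and $V'$ are partitioned into corresponding cells of size at most $w$. A bijection is *cellular* if it maps each $V_i$ onto $V'_i$. When a product of two cosets acts on a product of sets, we also let it act on a copy of each factor, so that both components can be read off.

**Lemma A.2.** *The following cosets can be computed fast:*

1. *the intersection of two cosets $C_1,C_2$ of cellular bijections;*
2. *the set $\{\sigma\in C\mid\sigma g\Psi=g'\Psi\}$, where $C$ is a coset of bijections $V\to V'$, the group $\Psi\le\mathrm{Sym}(U)$ has orbits of size at most $w$, and $g,g'$ are partial maps from $U$ to $V$ and to $V'$.*

*Proof.* (1) Regard $C_1\times C_2$ as a coset of bijections $V\times V\to V'\times V'$. A pair $(\sigma_1,\sigma_2)$ maps the diagonal of $V_i$ onto that of $V'_i$ exactly when $\sigma_1$ and $\sigma_2$ agree on $V_i$. Impose this for each $i$ in turn by Lemma A.1, and project to the first component.

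(2) A pair $(\psi,\sigma)\in\Psi\times C$ maps the graph of $g$ to that of $\sigma g\psi^{-1}$. For each orbit $B$ of $\Psi$, the part of the graph of $g$ over $B$ has at most $w$ elements. Use Lemma A.1, for each $B$ in turn, to require that it be mapped onto the part of the graph of $g'$ over $B$. Then project to the second component. ∎

With $C=\{\mathrm{id}\}$, item 2 decides whether $g\Psi=g'\Psi$.

A *term* over $V$ is one of the following: an element of $V$; a pattern whose group has orbits of size at most $w$; a tuple of terms; a multiset of at most $w$ terms. Terms are stored as acyclic graphs, so subterms can be shared. Bijections act on terms through their leaves.

**Lemma A.3.** *Given terms $x$ over $V$ and $y$ over $V'$, the coset $I(x,y)$ of cellular bijections $\sigma$ with $\sigma x=y$ can be computed fast.*

*Proof.* We compute $I$ for all pairs of subterms, from the leaves up. It is empty for terms of different kinds, sorts or lengths. Elements are handled by Section 4, patterns by Lemma A.2(2), and tuples by Lemma A.2(1).

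Consider multisets with members $x_1,\dots,x_s$ and $y_1,\dots,y_s$. For $J\subseteq\{1,\dots,s\}$, let $C_J$ be the coset of cellular bijections that carry the multiset of $x_1,\dots,x_{|J|}$ to the multiset of the $y_j$ with $j\in J$. Then $C_\emptyset$ consists of all cellular bijections, and for nonempty $J$ we have
$$C_J=\bigcup_{j\in J}\bigl(C_{J\setminus\{j\}}\cap I(x_{|J|},y_j)\bigr).$$
There are at most $2^w$ sets $J$, so $C_{\{1,\dots,s\}}$ is obtained fast. ∎

### A.2. Main proofs

**Proof of Lemma 3.4.** We show that, for every $(p,\sigma,q)$ in a bisimulation and every $x\in A_p$, the name $\sigma x$ is defined and active. We use induction on the stage at which $x$ enters $A_p$.

If $x\in K$ for a transition of $p$, then the answering transition displays $\sigma K$, and the claim follows. Otherwise $x=h(x')$ for a transition to some $p'$ and a name $x'$ that entered $A_{p'}$ earlier. Take $g$ and $(p',\sigma',q')$ as in Definition 3.2. By induction $\sigma'x'\in A_{q'}$. Therefore $\sigma x$ is defined and equals $g(\sigma'x')$, which belongs to $A_q$.

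By symmetry, $\sigma$ restricts to a bijection $A_p\to A_q$. Restricting all triples in this way gives a bisimulation of the trimmed automaton. Conversely, take a bisimulation of the trimmed automaton and add all partial isomorphisms that extend its correspondences. With the same answers, this is a bisimulation of the original automaton. ∎

**Proof of Proposition 5.2.** Trim the automaton, which does not increase its width. Let $k$ be the largest number of names in a state.

*The refinement sequence.* Let $R$ be a family of sets $R(p,q)$ of isomorphisms $O_p\to O_q$. Define $F(R)(p,q)$ as the set of isomorphisms that satisfy both conditions of Definition 3.2 with successor triples in $R$. The operator $F$ is monotone and, by Lemma 3.4, its greatest fixed point is $\mathrm{Bis}$. Let $R_0$ consist of all isomorphisms and let $R_{i+1}=F(R_i)$. This sequence decreases and stabilizes at $\mathrm{Bis}$.

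Call $R$ a *groupoid* if it contains the identities and is closed under composition and inverse. Then every $R(p,q)$ is a coset, and the pairs with $R(p,q)\neq\emptyset$ form an equivalence on states. Clearly $R_0$ is a groupoid.

*Computing $R_0$.* Describe $O_p$ by a set $D_p$ of patterns over $O_p^+$, all with trivial groups. It contains a unary pattern of a special sort for $*$, a unary pattern for each name with its label as sort, and a binary pattern for each pair $x<y$. The solutions of the matching problem for $D_p,D_q$ are the maps $\sigma^+$ with $\sigma\in R_0(p,q)$.

*Computing $F(R)$ for a groupoid $R$.* Choose class representatives $r(q)$ and maps $\iota_q\in R(r(q),q)$, and put $\Phi_r=R(r,r)$. To each transition $p\xrightarrow{K,a,h}p'$, with $r=r(p')$, associate a pattern of sort $(a,r,|K|)$ with
$$U=O_r\sqcup\{1,\dots,|K|\},\qquad \Psi=\Phi_r\times\mathrm{Sym}(|K|).$$
Its map is $h\iota_{p'}$ on $O_r$ and an enumeration of $K$ on the rest. Let $P_p$ consist of $D_p$ and the patterns of all transitions of $p$.

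A map $\sigma^+$ sends the pattern above to that of $q\xrightarrow{K',a',g}q'$ if and only if $a=a'$, $r(q')=r$, $\sigma K=K'$ and
$$\sigma^+h\iota_{p'}\in g\iota_{q'}\Phi_r .$$
Since $R(p',q')=\iota_{q'}\Phi_r\iota_{p'}^{-1}$, the last condition says that $\sigma^+h=g\sigma'$ for some $\sigma'\in R(p',q')$. Hence
$$F(R)(p,q)=\{\sigma\mid\sigma^+P_p=P_q\}.$$
This shows that $F(R)$ is a groupoid and that it can be computed with $|Q|^2$ queries.

*Narrowness.* As cells we take $\{*\}$ and the levels of the poset, padded with empty cells if necessary. Every solution preserves them. The orbits of $\Phi_r$ lie within levels of $O_r$, and $K$ is an antichain. So all cells and orbits have at most $w$ elements.

*Number of rounds.* In a groupoid, a nonempty $R(p,q)$ has the same size as $R(p,p)$. A strict step therefore either splits a class of states or replaces some $R(p,p)$ by a proper subgroup. By Lagrange's theorem, there are at most $|Q|(1+\log_2 k!)$ strict steps.

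*The output.* The last groupoid gives $r(q)$, $\iota_q$ and $\Phi_r$. For injective maps $f,f'$, we have $f\Phi=f'\Phi$ exactly when their images agree and $f^{-1}f'\in\Phi$. So equality of the transitions in Definition 3.5 is a membership test. We can then compute how the generators of $\Phi_r$ permute the transitions of $r$, and select one transition from each orbit. ∎

**Proof of Proposition 5.3.** Add a new unary sort, with one pattern for each element of $V$ and of $V'$. This does not change the solutions. Remove repeated patterns, using the fact that $f\Psi_c=g\Psi_c$ is an instance of SI. If some sort now occurs a different number of times in $P$ and $P'$, there is no solution. Otherwise let $f_{c,i}$ and $f'_{c,i}$, for $1\le i\le m_c$, represent the patterns of sort $c$. Put
$$\Omega=\bigsqcup_c U_c\times\{1,\dots,m_c\},\qquad G=\prod_c\Psi_c\wr\mathrm{Sym}(m_c).$$
Thus $G$ permutes the copies of each $U_c$ and applies an independent element of $\Psi_c$ to each copy. Let $f\colon\Omega\to V$ be $f_{c,i}$ on the $i$-th copy of $U_c$, and define $f'$ likewise. Both maps are surjective, because of the added sort.

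By the definition of $G$, a bijection $\sigma$ satisfies $\sigma P=P'$ if and only if $\sigma f=f'\gamma$ for some $\gamma\in G$. For a given $\gamma$, such a bijection exists exactly when
$$f(u)=f(v)\iff f'(\gamma u)=f'(\gamma v)\qquad\text{for all }u,v\in\Omega,$$
and it is then unique. This condition is an instance of SI for the action of $G$ on $\Omega\times\Omega$, and we compute its coset of solutions. The assignment $\gamma\mapsto\sigma$ respects composition. So it sends a representative and generators of this coset to a representative and generators of the required one. ∎

**Proof of Proposition 5.4.** If a sort occurs on one side only, there is no solution. Otherwise we encode the patterns of each sort as a term. Fix a sort, with set $U$ and group $\Psi$, and number the orbits of $\Psi$ as $B_1,\dots,B_t$. The same numbering is used on both sides.

*Stubs.* Call $A\subseteq U$ *initial* if, whenever it meets $B_j$, it contains all $B_i$ with $i<j$. There are at most $t2^w+1$ initial sets, and $\Psi$ permutes them. A *stub* is a set of partial maps $(f|_A)\Psi$, where $A$ is initial and $f$ is the given representative of a pattern of $P$ of this sort. Since
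$$(f\psi)|_A=(f|_{\psi A})\psi ,$$
the set of stubs does not depend on the choice of representatives. It has at most $|P|(t2^w+1)$ members. By Lemma A.2(2), it can be listed fast without repetitions.

*Children.* For $v\in V$, a stub $s'$ is a *$v$-child* of a stub $s$ if $g\cup\{(u,v)\}\in s'$ for some $g\in s$ and some $u\notin\mathrm{dom}\,g$. By composing with an element of $\Psi$, we may take $g$ to be any fixed member of $s$. The enlarged domain is initial, so $u$ lies in the first orbit not contained in $\mathrm{dom}\,g$. Hence $s$ has at most $w$ $v$-children, and they can be found fast.

*The term.* If the members of a stub $s$ are total, then $s$ is a pattern of $P$, and we let $T(s)$ be this pattern. Otherwise, writing $[\cdots]$ for multisets, we let
$$T(s)=\Bigl(\;\bigl[\,\bigl(v,\ [\,T(s')\mid s'\text{ is a $v$-child of }s\,]\bigr)\ \bigm|\ v\in V_i\,\bigr]\;\Bigr)_{i=1,\dots,l}.$$
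Every multiset here has at most $w$ members. Let $T_P$ be the tuple, over all sorts, of the terms $T(s_0)$, where $s_0$ is the stub of the empty map. If we share the term of each stub, $T_P$ is built fast. Define $T_{P'}$ in the same way.

*Correctness.* Let $\sigma$ be cellular. If $\sigma P=P'$, then $\sigma$ maps the stubs of $P$ bijectively to those of $P'$, and $v$-children to $\sigma v$-children. By induction from the total stubs, $\sigma T_P=T_{P'}$.

Conversely, $U$ can be reached from $\emptyset$ through initial sets by adding one element at a time. So the patterns occurring as leaves of $T_P$ are exactly those of $P$, and $\sigma T_P=T_{P'}$ implies $\sigma P=P'$.

All solutions are cellular, so the required coset is $I(T_P,T_{P'})$. Lemma A.3 computes it in time $2^{O(w)}n^{O(1)}$. ∎

**Proof of Corollary 5.5.** Answer the queries of Proposition 5.2 by Proposition 5.4. ∎

**Proof of Theorem 6.1.** We start with two observations about a run with history $H$.

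First, the poset of the state it reaches is isomorphic to the restriction of $H$ to the producers of the remaining tokens. This follows by induction on the run: an old event lies below a new one exactly when it is equal to or below the producer of a consumed token.

Second, every downward closed $D\subseteq H$ is the history of a run, obtained by firing its events in the original order and with the same tokens. At the end of this run, each maximal event of $D$ still has all its tokens. Post-sets are nonempty, so the maximal events of the state reached are exactly those of $D$. That state therefore determines the multiset $\mu(D)$ of the post-sets of the maximal events of $D$.

Now suppose that some state has an antichain of size $w\ge1$. Then so does some history $H$. Among the antichains of size $w$ in $H$, choose $E$ whose downward closure ${\downarrow}E$ has the fewest elements. The set $C={\downarrow}E\setminus E$ is downward closed. Its set $M$ of maximal elements has two properties.

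- We have $|M|<w$. Otherwise $M$ would contain an antichain of size $w$ with a smaller downward closure.
- Each $x\in M$ lies below at least two events of $E$. It lies below at least one, say $e$. If there were no other, then $(E\setminus\{e\})\cup\{x\}$ would be an antichain of size $w$ with a smaller downward closure.

For each $x\in M$, join two events of $E$ above $x$ by an edge. The resulting graph on $E$ has average degree less than $2$. By Turán's theorem it has an independent set $E'$ with $|E'|\ge w/3$. Every element of $M$, and hence every element of $C$, lies below an event of $E\setminus E'$. Thus, for every $J\subseteq E'$, the set
$$D_J=C\cup(E\setminus E')\cup J$$
is downward closed, and its maximal events are exactly those of $(E\setminus E')\cup J$.

After the run with history ${\downarrow}E$, all tokens produced by $E$ are present together. By $b$-boundedness, at most $b$ events of $E$ have any given post-set. So there is $E''\subseteq E'$ of size at least $w/(3b)$ whose events have pairwise different post-sets. For $J\subseteq E''$, the multisets $\mu(D_J)$ are pairwise different. Hence $s\ge2^{w/(3b)}$. ∎

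**Proof of Theorem 6.2.** By Theorem 6.1, the bound of Corollary 5.5 is $2^{O(b\log n)}n^{O(1)}=n^{O(b)}$. To compare two nets, minimize the disjoint union of their graphs, whose width is the larger of the two widths. Then check whether the initial states have the same representative. ∎

**Proof of Theorem 6.3.** Membership in EXPTIME holds for all safe nets [11]. We prove hardness through an auxiliary game.

*Memory games.* A memory game is played on a finite graph with an initial vertex $v_0$. It uses $m$ bits, all initially $1$. Each vertex $v$ is of one of the following kinds:

- an *Attacker* or *Defender* vertex, where that player selects one of two successors $v_L,v_R$;
- a *write* $i:=0$ or $i:=1$, with one successor $v'$;
- a *test* of a bit $i$, which ends the play.

Attacker wins exactly when the play ends by testing a bit with value $0$. This is a reachability game with finitely many positions, so one of the players has a winning strategy.

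Deciding the winner is EXPTIME-hard, since EXPTIME is alternating polynomial space [7]. Indeed, take an alternating polynomial-space machine all of whose computations halt. Keep its state and head position in the vertex, and use one bit for each pair of a tape cell and a symbol. Initial writes set up the input. In each step Defender announces the scanned symbol, and Attacker either tests the corresponding bit or lets the step proceed. A transition is then chosen, by Defender in existential states and by Attacker in universal ones, and the bits are updated. Acceptance tests a spare bit with value $1$, and rejection tests a spare bit set to $0$. False announcements and unjustified tests both lose, so Defender wins exactly when the machine accepts.

*The nets.* Let $\varepsilon,\alpha,\beta$ range over $\{0,1\}$. The *control places* are $[v,\varepsilon]$ for all vertices, $[v,\alpha,\beta]$ for Defender and test vertices, and $\mathit{end}$. The other places are $o$, $r_0$ and, for each bit $i$, the places $x_i,y_i,r_{x_i},r_{y_i}$. The transitions are as follows.

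| Origin | Transitions |
|---|---|
| Attacker vertex $v$ | $\{[v,\varepsilon]\}\xrightarrow{L}\{[v_L,\varepsilon]\}$ and $\{[v,\varepsilon]\}\xrightarrow{R}\{[v_R,\varepsilon]\}$ |
| Defender or test vertex $v$ | $\{[v,\alpha\oplus\beta]\}\xrightarrow{\mathit{pick}}\{[v,\alpha,\beta]\}$ |
| Defender vertex $v$ | $\{[v,\alpha,\beta]\}\xrightarrow{L}\{[v_L,\alpha]\}$ and $\{[v,\alpha,\beta]\}\xrightarrow{R}\{[v_R,\beta]\}$ |
| Write $i:=1$ | $\{[v,\varepsilon],x_i,y_i\}\xrightarrow{\mathit{write}}\{[v',\varepsilon],x_i,y_i\}$ |
| Write $i:=0$ | $\{[v,\varepsilon],x_i\}\xrightarrow{\mathit{write}}\{[v',\varepsilon],x_i\}$ |
| Test of bit $i$ | $X\xrightarrow{\mathit{tick}}\{\mathit{end}\}$, where $X$ is $\{[v,0,\beta],r_{x_i}\}$, $\{[v,1,\beta],r_{y_i}\}$ or $\{[v,\alpha,1],r_0\}$ |
| Observations | $\{o\}\xrightarrow{\mathit{obs}_0}\{r_0\}$, and $\{o,u\}\xrightarrow{\mathit{obs}_i}\{r_u\}$ for $u\in\{x_i,y_i\}$ |

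The net $N^\varepsilon$ initially marks $[v_0,\varepsilon]$, $o$ and all $x_i,y_i$.

There is always exactly one control token, and at most one observation occurs. A reachable marking is determined by the control place and by the observation made, if any. So the nets are safe, and their marking graphs can be built in polynomial time. All events other than the observation use the control token and form a chain, so histories have width at most two.

Before any observation, the following invariant holds. If bit $i$ has value $1$, the tokens on $x_i$ and $y_i$ have the same producer, or both have none. If it has value $0$, the token on $x_i$ has a producer, and the token on $y_i$ has a strictly earlier one or none.

We show that $N^0$ and $N^1$ are hp-bisimilar if and only if Defender wins the memory game.

*Suppose Attacker wins the memory game.* Without making observations, he keeps the two control tokens on opposite copies $[v,0]$ and $[v,1]$ of the current vertex. At his own vertices and at writes, Defender's answers are forced. At a Defender vertex he fires $\mathit{pick}$. The answer has the opposite parity, so it differs from his move in exactly one of $\alpha$ and $\beta$. He fires $L$ if it differs in $\alpha$ and $R$ otherwise, and he treats this as Defender's choice in the memory game.

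He eventually reaches a test of a bit $i$ with value $0$, and fires $\mathit{pick}$. There are two cases.

- The answer differs in $\beta$. He fires $\mathit{obs}_0$, and Defender must do the same.
- The answer differs in $\alpha$. He observes $x_i$. This event lies above the producer of $x_i$, whereas an observation of $y_i$ would not. So Defender must also observe $x_i$.

In both cases $\mathit{tick}$ is now enabled on exactly one side, and Attacker wins.

*Suppose Defender wins the memory game.* Until a $\mathit{pick}$ is fired at a test vertex, she copies any observation, and answers every other event by one with the same label and the same non-control places. This keeps the histories isomorphic. The non-control markings stay equal, so a write is enabled on both sides or on neither. If the control tokens ever reach the same place, she copies all further moves.

At a Defender vertex she answers $\mathit{pick}$ by flipping $\alpha$ if her winning strategy selects $v_L$, and by flipping $\beta$ otherwise. The next control move then either follows her choice or makes the control places equal. It remains to answer a $\mathit{pick}$ at opposite copies of a test of some bit $i$.

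- An observation has already occurred. If it was $\mathit{obs}_0$, she keeps $\beta$ and flips $\alpha$. Otherwise she keeps $\alpha$ and flips $\beta$.
- No observation has occurred. The play has followed her strategy, so bit $i$ has value $1$. She keeps $\beta$ and flips $\alpha$. She answers a later observation of $x_i$ by one of $y_i$ and vice versa, which preserves causes by the invariant. She copies any other observation.

In each case $\mathit{tick}$ is enabled on both sides or on neither. It consumes the tokens of the last $\mathit{pick}$ and of the observation, so its causes correspond. No further move is possible, and Defender wins. ∎

**Proof of Theorem 7.1.** Statement 1 follows from Propositions 5.2 and 5.3 and Theorem 4.2.

For statement 2, replace the two strings by their graphs and let the group act on $\Omega\times\Sigma$. The question is then whether $\gamma X=Y$ for some $\gamma\in G$, where $G\le\mathrm{Sym}(k)$ and $X,Y\subseteq\{1,\dots,k\}$. Let $G_i$ be the pointwise stabilizer of $1,\dots,i$, so that $G_0=G$ and $G_k$ is trivial. Compute sets $T_i$ with
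$$G_{i-1}=\bigsqcup_{t\in T_i}tG_i .$$
Different members $t$ of $T_i$ have different values $t(i)$.

The automaton has the $2k+5$ states $s_0,\dots,s_k$, $p_X$, $p_Y$, $c_0,\dots,c_k$ and $z$. The names of $s_j$ are $1,\dots,j$, the state $z$ has no names, and all other states have names $1,\dots,k$. All posets are discrete, and all names are labeled $a$. Using distinct actions $a,a',L,R,a_1,\dots,a_k$, the transitions are:

- $s_{j-1}\xrightarrow{\emptyset,a,h_j}s_j$, where $h_j(j)=*$ and $h_j$ is the identity elsewhere;
- $s_k\xrightarrow{\emptyset,L,\mathrm{id}}p_X$ and $s_k\xrightarrow{\emptyset,R,\mathrm{id}}p_Y$;
- $p_Z\xrightarrow{\emptyset,a,\mathrm{id}}c_0$, and $p_Z\xrightarrow{\{j\},a',\emptyset}z$ for each $j\in Z$, where $Z$ is $X$ or $Y$;
- $c_{i-1}\xrightarrow{\{t(i)\},a,t}c_i$ for each $t\in T_i$;
- $c_k\xrightarrow{\{j\},a_j,\emptyset}z$ for $1\le j\le k$.

This automaton is causal, acyclic, deterministic and reachable from $s_0$. All its names are active.

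We claim that $\mathrm{Bis}(c_i,c_i)=G_i$, by downward induction on $i$. For $i=k$, the actions $a_j$ force the identity. Assume the claim for $i$. If $\sigma\in\mathrm{Bis}(c_{i-1},c_{i-1})$, then $\sigma t\in t'G_i$ for some $t,t'\in T_i$, so $\sigma\in G_{i-1}$. Conversely, let $\sigma\in G_{i-1}$. It permutes the cosets $tG_i$, and $\sigma t\in t'G_i$ implies $\sigma(t(i))=t'(i)$. So the transitions for $t$ and $t'$ answer each other, which proves the claim.

It follows that
$$\mathrm{Bis}(p_X,p_Y)=\{\gamma\in G\mid\gamma X=Y\}.$$
Any other two distinct states differ in the length of their longest outgoing path, so they are not bisimilar. The minimal model therefore has $2k+4$ states if the instance is positive, and $2k+5$ otherwise. ∎

**Proof of Theorem 7.3.** We use standard facts about the action of finitary permutations of $\mathbb D$ [19]. A finite set $S\subseteq\mathbb D$ *supports* an object if every permutation that fixes $S$ pointwise fixes the object. Such an object has a least support. A datum $d\in S$ lies outside it exactly when swapping $d$ with a datum outside $S$ fixes the object. A support of a finite set supports each of its members. Finally, two functions on $\mathbb D$ supported by $S$ are equal if they agree on $S$ and on one datum outside $S$.

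*Presentations.* Let $\sim_i$ be $i$-step bisimilarity, where $\sim_0$ is the total relation. A *presentation* of $\sim_i$ gives a class $c(q)$ for each state, a set $U_c$ and a group $\Phi_c\le\mathrm{Sym}(U_c)$ for each class, and injections $\iota_q\colon U_{c(q)}\to V_q$. We require two configurations to be $\sim_i$-related exactly when they have the same *code*
$$[q,\rho]=\bigl(c(q),\ \rho\iota_q\Phi_{c(q)}\bigr).$$
The least support of this code is the image of $\rho\iota_q$. Equality of codes is a membership test. The relation $\sim_0$ has a presentation with one class and $U_c=\emptyset$.

*Relevant registers.* Given a presentation of $\sim_i$ and a configuration $z=(q,\rho)$, define
$$\beta_z(d)=\{(a,[z'])\mid z\xrightarrow{(a,d)}z'\}\qquad(d\in\mathbb D).$$
Then $z\sim_{i+1}\tilde z$ if and only if $\beta_z=\beta_{\tilde z}$. Each value of $\beta_z$ is a finite set computable in polynomial time, and $\beta_z$ is supported by the image of $\rho$. So $\sim_{i+1}$ can be tested in polynomial time on any given pair of configurations.

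By replacing each register's content in turn with a new datum, we find the least support of $\beta_z$. It has the form $\rho(E_q)$. The set $E_q\subseteq V_q$ does not depend on $\rho$, since all constructions commute with permutations of data.

*The next presentation.* Pick $d_*$ outside the image of $\rho$. Let $\hat\rho\colon E_q^+\to\mathbb D$ agree with $\rho$ on $E_q$ and send $*$ to $d_*$. For $x\in E_q^+$, the finite set $\beta_z(\hat\rho x)$ is supported by the image of $\hat\rho$. Each of its members therefore has the form $(a,(c,\hat\rho f\Phi_c))$, with $f\colon U_c\to E_q^+$.

Record such a member as a pattern of sort $(a,c)$ with domain $U_c\sqcup\{\bullet\}$. Its group is $\Phi_c$, fixing $\bullet$, and its map extends $f$ by $\bullet\mapsto x$. Let $P_q$ consist of all these patterns and a unary pattern of a special sort for $*$. It does not depend on $\rho$ or $d_*$.

To compare two configurations, choose $d_*$ new for both. The facts on supports show that $(q,\rho)\sim_{i+1}(\tilde q,\tilde\rho)$ if and only if

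- $\rho(E_q)=\tilde\rho(E_{\tilde q})$, and
- the bijection $\sigma=\tilde\rho^{-1}\rho\colon E_q\to E_{\tilde q}$ satisfies $\sigma^+P_q=P_{\tilde q}$.

Proposition 5.3 computes the groupoid $R(q,\tilde q)=\{\sigma\mid\sigma^+P_q=P_{\tilde q}\}$. For each of its classes, choose a representative $r$ and take $U=E_r$, $\Phi=R(r,r)$ and $\iota_q\in R(r,q)$. This is a presentation of $\sim_{i+1}$. Its size is polynomial in that of the automaton, independently of $i$.

*Number of rounds.* Let $Q$ be the set of states and $k$ the largest number of registers. Since $\sim_{i+1}$ refines $\sim_i$, the sets $E_q$ can only grow, and they do so in at most $|Q|k$ rounds. While they stay fixed, the groupoids decrease. As in the proof of Proposition 5.2, this allows at most $|Q|(1+\log_2k!)$ consecutive strict steps.

After polynomially many rounds we therefore have ${\sim_{i+1}}={\sim_i}$, and this relation is bisimilarity. It remains to compare the codes of the two given configurations. Theorem 4.2 gives the quasipolynomial bound. ∎
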